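\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\zb}{{\bar z}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Superconformal pedal surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos proved that a pedal surface of a substantial
$1$-isotropic surface in $\R^n$, $n\geq 6$, is superconformal exactly when
the original surface is $2$-isotropic, and that it is then neither
S-Willmore nor conformally equivalent to a minimal surface. We give a short
elementary proof. Both negative statements follow from the linear
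independence of five partial derivatives of the pedal surface, which we
obtain by counting dimensions. They hold for $n\geq 5$ and do not require
$2$-isotropy.
\end{abstract}

Let $f\colon M^2\to\R^n$ be an immersed surface with second fundamental form
$\alpha_f$. As $X$ runs over the unit tangent vectors at a point,
$\alpha_f(X,X)$ traces the \emph{ellipse of curvature}. One calls $f$
\emph{superconformal} when all of these ellipses are circles of positive
radius. The condition is Moebius invariant, and away from umbilical points it
is the case of equality in the inequality of Wintgen \cite{Wi} and
Guadalupe--Rodr\'iguez \cite{GR}. A minimal superconformal surface is said to
be \emph{$1$-isotropic}, and it is \emph{$2$-isotropic} if the ellipses traced
by its third fundamental form are circles too.

The familiar superconformal surfaces in high codimension are conformally
equivalent to minimal surfaces in space forms, or at least are S-Willmore in
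the sense of Ejiri \cite{Ej}. Dajczer and Vlachos \cite{DV} found explicit
examples of a different kind among pedal surfaces. The \emph{pedal surface}
$g$ of $f$ with respect to a point $o\in\R^n$ sends $p\in M^2$ to the point
nearest to $o$ on the affine tangent plane of $f$ at $p$.

We keep the standing conventions of \cite{DV}: a pedal surface is required to
be an immersion, and the normal spaces $N_k^f$ of the connected surface $f$,
recalled below for $k=1,2$, have constant dimension. \emph{Substantial} means
that $f$ lies in no affine hyperplane.

\begin{theorem}\label{main}
Let $f\colon M^2\to\R^n$, $n\geq 5$, be a substantial $1$-isotropic surface
and let $g$ be a pedal surface of $f$. Then $g$ is superconformal if and only
if $f$ is $2$-isotropic. Whether or not this is the case, the following hold.
\begin{itemize}
\item[(i)] The metrics induced by $f$ and $g$ are conformal.
\item[(ii)] No open piece of $g$ is conformally equivalent to a minimal
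surface in Euclidean space, the sphere or hyperbolic space.
\item[(iii)] No open piece of $g$ is S-Willmore.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{DV}, where $n\geq 6$ and (i)--(iii)
are stated for $2$-isotropic $f$. The proof given there uses adapted
orthonormal frames to find the normal bundle of $g$, its second fundamental
form, its mean curvature vector and the normal derivative of that vector.
None of these is computed here. We differentiate $g$ twice and notice that
$f-g$ is a combination of $g_z$, $g_\zb$ and $g_{z\zb}$. This forces
$g_z,g_\zb,g_{z\zb},g_{zz},g_{zz\zb}$ to span a space of dimension five,
which gives (ii) and (iii) together.

The closest other work is that of Ma, Wang and Wang \cite{MWW}. They identify
the pedal surfaces of $f$ as adjoint transforms in the sense of Ma \cite{Ma};
see \cite[Theorem 7.1]{MWW}, and \cite{MPW} for iterated transforms. The idea
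of writing the transform in a complex coordinate and reading superconformality
off its second derivative is theirs. In \cite[Proposition 4.1]{MWW} they also
show that in $\Sf^5$ such transforms are not S-Willmore. That argument uses
Ma's duality theorem and the fact that in this dimension the transforms are
\emph{not} superconformal. Our observation about $f-g$ is a weak form of the
same duality, as explained in the last section, but we verify it directly and
use no theory of Willmore surfaces. The step that we believe to be new is the
dimension count.

\section{Preliminaries}

The material of this section is standard; for Lemma \ref{frenet} compare
\cite{Ch}. The inner product is extended complex bilinearly to $\C^n$, we
write $|v|^2=\ip{v}{\bar v}$, and linear dependence of vectors in $\C^n$ is
meant over $\C$.

Let $h\colon M^2\to\R^n$ be an immersion and $z$ an isothermal coordinate,
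that is, $\ip{h_z}{h_z}=0$. With $\p=\p/\p z$, the Gauss formula reads
\begin{equation}\label{gauss}
h_{zz}=\gamma_h h_z+\alpha_h(\p,\p),\qquad h_{z\zb}=|h_z|^2H_h,
\end{equation}
where $\gamma_h$ is a function and $H_h$ is the mean curvature vector. For a
unit tangent vector $X=t\p+\bar t\bar\p$ we have
$\alpha_h(X,X)=H_h+2\re(t^2\alpha_h(\p,\p))$. A curve
$s\mapsto\re(e^{is}v)$ is a circle of positive radius exactly when $v\neq 0$
and $\ip{v}{v}=0$. Hence $h$ is superconformal if and only if, at every point,
\begin{equation}\label{super}
\ip{h_{zz}}{h_{zz}}=0\quad\text{and}\quad
h_z,\,h_{zz}\ \text{are linearly independent.}
\end{equation}
The surface $h$ is \emph{S-Willmore} if $\alpha_h(\p,\p)$ and
$\nabla^\perp_{\bar\p}\,\alpha_h(\p,\p)$ are linearly dependent at every
point.

\begin{lemma}\label{five}
If $h$ is S-Willmore, or is conformally equivalent to a minimal surface in a
space form, then $h_z,h_\zb,h_{z\zb},h_{zz},h_{zz\zb}$ are linearly dependent
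at every point.
\end{lemma}

\begin{proof}
By \eqref{gauss}, modulo $\spa\{h_z,h_\zb,h_{z\zb}\}$ we have
$\alpha_h(\p,\p)\equiv h_{zz}$ and
$\nabla^\perp_{\bar\p}\,\alpha_h(\p,\p)\equiv h_{zz\zb}$. This settles the
first case.

The second case is known to be contained in the first \cite{Ej}, but a direct
check is short. The surface $h$ is minimal for a metric
$q^{-2}\ip{\,}{\,}$ with
$$
q(x)=A|x|^2+2\ip{B}{x}+C>0,\qquad A,C\in\R,\ B\in\R^n.
$$
Indeed, the model metrics are given by $q=1$ and $q=(1\pm|x|^2)/2$, and the
form of $q$ is preserved by similarities and by the inversion
$x\mapsto x/|x|^2$, which interchanges $A$ and $C$. Minimality for a metric
$e^{2u}\ip{\,}{\,}$ means $H_h=(\grad u)^\perp$, so
$q(h)H_h=-2(Ah+B)^\perp$. By \eqref{gauss},
$$
Ah+B=\mu h_{z\zb}+rh_z+\bar rh_\zb
$$
for smooth functions $r$ and $\mu$, with $\mu$ nowhere zero. The
$z$-derivative of this equation is the required linear relation.
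\end{proof}

The space $N_1^f$ is spanned by the values of $\alpha_f$. The \emph{third
fundamental form} $\alpha_f^3(X,Y,W)$ is the component of
$\nabla^\perp_W\alpha_f(X,Y)$ orthogonal to $N_1^f$. It is a symmetric tensor,
and its values span $N_2^f$. The ellipse in the definition of $2$-isotropy is
$\{\alpha_f^3(X,X,X):|X|=1\}$.

From now on $f$ is as in Theorem \ref{main} and $z$ is an isothermal
coordinate for $f$. Put
$$
\phi=f_z,\qquad \psi=\alpha_f(\p,\p).
$$
Since $f$ is $1$-isotropic, $\phi,\bar\phi,\psi,\bar\psi$ is a basis of
$U=(f_*TM\oplus N_1^f)\otimes\C$, and all inner products of these four vectors
vanish except $\ip{\phi}{\bar\phi}$ and $\ip{\psi}{\bar\psi}$. Let $\chi$ be
the component of $\psi_z$ orthogonal to $U$.

\begin{lemma}\label{frenet}
There are functions $\gamma$, $\sigma$ and $c>0$ such that
\begin{equation}\label{fr}
\phi_z=\gamma\phi+\psi,\qquad \phi_\zb=0,\qquad
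\psi_z=\sigma\psi+\chi,\qquad \psi_\zb=-c\phi.
\end{equation}
The vector $\chi$ is nowhere zero, and $f$ is $2$-isotropic if and only if
$\ip{\chi}{\chi}=0$ everywhere.
\end{lemma}

\begin{proof}
The first two equations are \eqref{gauss}. Differentiating
$\ip{\psi}{\phi}=\ip{\psi}{\bar\phi}=\ip{\psi}{\psi}=0$ shows that $\psi_z$
has zero product with $\phi$, $\bar\phi$ and $\psi$, which gives the third.
The $\zb$-derivative of the first equation is the fourth, with
$c=\gamma_\zb$, and $c|\phi|^2=-\ip{\psi_\zb}{\bar\phi}=|\psi|^2>0$.

For $X=t\p+\bar t\bar\p$ we have $\alpha_f(X,X)=2\re(t^2\psi)$, so
$\alpha_f^3(X,X,X)=2\re(t^3\chi)$ by \eqref{fr}. If $\chi$ had a zero, then
$N_2^f$ would vanish there, and hence everywhere. Then $U$ would be constant
by \eqref{fr}, and $f$ would lie in an affine $4$-space. Thus $\chi\neq 0$,
and the ellipse traced by $\alpha_f^3$ is a circle exactly when
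$\ip{\chi}{\chi}=0$.
\end{proof}

\section{The proof}

Take $o$ as the origin. Then $g$ is the normal component of the position
vector $f$, and the tangent component is
\begin{equation}\label{Z}
Z=f-g=a\phi+\bar a\bar\phi
\end{equation}
for a smooth complex function $a$. Put $b=a_\zb$.

\begin{lemma}\label{der}
We have $a_z+\gamma a=1$ and
\begin{align}
g_z&=-a\psi-\bar b\bar\phi,\label{g1}\\
g_{zz}&=-a\chi-(a_z+\sigma a)\psi-(\bar b)_z\bar\phi,\label{g2}\\
g_{z\zb}&=cZ-b\psi-\bar b\bar\psi.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{fr} and \eqref{Z},
$g_z=(1-a_z-\gamma a)\phi-a\psi-\bar b\bar\phi$. The coefficient of $\phi$
vanishes because $\ip{g_z}{\bar\phi}=\ip{g}{\bar\phi}_z=0$. This proves the
first assertion and \eqref{g1}. The $z$-derivative of \eqref{g1} is
\eqref{g2}. Its $\zb$-derivative is $ca\phi-b\psi-\bar b\bar\psi$ plus a
multiple of $\bar\phi$, and that multiple must be $c\bar a\bar\phi$ because
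$g_{z\zb}$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{g1} we have $\ip{g_z}{g_z}=0$. Thus $z$ is isothermal for $g$, which
is (i).

Since $a_z=1$ at every zero of $a$, the open set $M_0=\{a\neq 0\}$ is dense in
the domain of $z$. The vectors $g_z$ and $g_{zz}$ are linearly independent
everywhere. Indeed, $g_z\neq 0$ because $g$ is an immersion. On $M_0$ only
$g_{zz}$ has a $\chi$-component, and off $M_0$ only $g_{zz}$ has a
$\psi$-component. Moreover, \eqref{g2} gives
$$
\ip{g_{zz}}{g_{zz}}=a^2\ip{\chi}{\chi}.
$$
By \eqref{super}, Lemma \ref{frenet} and the density of $M_0$, the surface $g$
is superconformal if and only if $f$ is $2$-isotropic.

By Lemma \ref{five}, both (ii) and (iii) follow once we show that
$$
S=\spa\{g_z,\,g_\zb,\,g_{z\zb},\,g_{zz},\,g_{zz\zb}\}
$$
has dimension five at each point of $M_0$. On that set, use \eqref{g1} and its
conjugate to eliminate $\psi$ and $\bar\psi$ from \eqref{g3}. The result is
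\begin{equation}\label{key}
\Big(c+\frac{|b|^2}{|a|^2}\Big)Z
=g_{z\zb}-\frac{b}{a}\,g_z-\frac{\bar b}{\bar a}\,g_\zb.
\end{equation}
As $c>0$, this expresses $Z$ as a combination of $g_z,g_\zb,g_{z\zb}$ with
smooth coefficients. Hence $Z$ and $Z_z$ belong to $S$, and so does
$\phi=g_z+Z_z$. Since $a\neq 0$, we obtain in turn $\bar\phi\in S$ from
\eqref{Z}, then $\psi,\bar\psi\in S$ from \eqref{g1} and its conjugate, and
finally $\chi\in S$ from \eqref{g2}. Therefore $S$ contains the
five-dimensional space $U\oplus\C\chi$.
\end{proof}

\section{Final comments}

Equation \eqref{key} says that $f(p)$ lies in the affine space through $g(p)$
spanned by the tangent plane and the mean curvature vector of $g$. The theory
of adjoint transforms accounts for this. By \cite[Theorem 7.1]{MWW}, the
surface $g$ is an adjoint transform of $f$. By the duality theorem
\cite[\S 4.3]{Ma}, $f$ is then an adjoint transform of $g$, and so $f(p)$ lies
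on the mean curvature sphere of $g$ at $p$. The proof above needs only the
affine span of that sphere, for which \eqref{g1} and \eqref{g3} suffice.
\medskip

The assumptions that $f$ is substantial and $n\geq 5$ were used only to obtain
$\chi\neq 0$. For $n=5$ the vector $\chi$ is a complex multiple of a real
vector, so $\ip{\chi}{\chi}\neq 0$ and $g$ is neither superconformal nor
S-Willmore, in agreement with \cite[Proposition 4.1]{MWW}. The bound on $n$
cannot be lowered: Rouxel \cite{Ro} showed that a pedal surface of a
holomorphic curve in $\C^2$ is conformally equivalent to a holomorphic curve,
so (ii) fails in $\R^4$.

\begin{thebibliography}{9}

\bibitem{Ch} S. S. Chern, \emph{On the minimal immersions of the two-sphere in
a space of constant curvature.} Problems in Analysis, Princeton University
Press, 1970, 27--40.

\bibitem{DV} M. Dajczer and Th. Vlachos, \emph{A class of superconformal
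surfaces.} arXiv:1403.1606.

\bibitem{Ej} N. Ejiri, \emph{Willmore surfaces with a duality in $S^N(1)$.}
Proc. London Math. Soc. \textbf{57} (1988), 383--416.

\bibitem{GR} I. Guadalupe and L. Rodr\'iguez, \emph{Normal curvature of
surfaces in space forms.} Pacific J. Math. \textbf{106} (1983), 95--103.

\bibitem{Ma} X. Ma, \emph{Adjoint transform of Willmore surfaces in
$n$-sphere.} arXiv:math/0508139.

\bibitem{MPW} X. Ma, F. Pedit and P. Wang, \emph{Classification of Willmore
$2$-spheres in $S^n$.} arXiv:2512.00540.

\bibitem{MWW} X. Ma, C. Wang and P. Wang, \emph{Classification of Willmore
$2$-spheres in the $5$-dimensional sphere.} arXiv:1409.2427.

\bibitem{Ro} B. Rouxel, \emph{Some geometrical properties of superconformal
and superminimal surfaces in $\mathbb{E}^4$.} Proceedings of the Conference
RIGA 2011, Bucharest (2011), 255--260.

\bibitem{Wi} P. Wintgen, \emph{Sur l'in\'egalit\'e de Chen-Willmore.}
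C. R. Acad. Sci. Paris S\'er. A \textbf{288} (1979), 993--995.

\end{thebibliography}
\end{document}
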